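\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1} \textit{#2}\medskip}
\begin{document}

\title{Reality and the Divided Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interference of a single photon has a local explanation when the photon is
simply counted. Here all detectors are determined for which a Bell-local
explanation exists, however the photon is divided and for any given loss. The
criterion concerns a single detecting station. When it holds, an explicit model,
made of a particle in one path and a real wave in every path, reproduces the
quantum statistics of every network exactly. When it fails, a sufficiently fine
division of the photon violates a Bell inequality. For finitely many settings,
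the violation stays bounded away from zero under ever finer division precisely
when $\eta(D+V)>1$. Here $\eta$ is the survival probability of the photon, and
$D$ and $V$ are explicit measures of the sensitivity of the station to particle
and to wave. Exact thresholds follow for photon counters combined with homodyne
detectors at any finite set of phases. With two orthogonal quadratures and no
counter, the threshold is $\eta=\pi/(\pi+2)$.\smallskip

\textbf{Keywords} \ single photon $\cdot$ self interference $\cdot$ local realism
$\cdot$ homodyne detection $\cdot$ W state $\cdot$ wave-particle duality
\end{abstract}

\section{Introduction}

At the Solvay conference of 1927, Einstein asked how the wave of one particle
could spread over a screen and yet act at only one point of it, unless by action
at a distance (see Bacciagaluppi and Valentini \cite{solvay}). An old answer is
that the particle takes one path, while something wave-like and equally real
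takes the others.

Shanahan \cite{shanahan} has argued for a version of this answer. Taking the wave
to be the reaction of a beam splitter to the photon, he concludes that self
interference and the Born probabilities can be explained locally in a
Mach-Zehnder interferometer. Exact local models are known, in fact, for every
passive network that ends in photon counters (Blasiak \cite{blasiak}, Blasiak and
Markiewicz \cite{bm}).

But a real wave should also be able to act on a detector that responds to the
field, and for such detectors the evidence is mixed. The weak homodyne experiment
of Tan, Walls and Collett \cite{twc} has a local model in the regime where a
violation was claimed (Das et al \cite{das}). The similar experiment of Hardy
\cite{hardy} has none. Ordinary homodyne detection has a local model when the
Wigner function is nonnegative (Bell \cite{bell}), which for a single photon
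requires a loss of at least one half.

I will determine how far the local explanation extends, allowing any network, any
number of stations, any loss and any quantum measurements. I construct one model,
having a particle part and a wave part, and show that it cannot be bettered. If a
given set of detectors can be explained locally in every network, by whatever
mechanism, then it is explained by this model.

The model is given in Sect.~3, and its necessity is proved in Sect.~4. A second
criterion, in closed form, decides in Sect.~5 whether the failure of locality
remains of finite size as the photon is divided more finely. In Sect.~6 I apply
both criteria to the usual detectors of quantum optics.

\section{Locality and measurement}

A photon enters a fixed network of beam splitters and phase shifters, whose other
inputs are empty. It reaches $N$ separated stations in the state
\begin{equation}
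(1-\eta)\,|\mathrm{vac}\rangle\langle\mathrm{vac}|+\eta\,|c\rangle\langle c|,
\qquad |c\rangle=\sum_{j=1}^N c_j|1_j\rangle,\qquad \sum_j|c_j|^2=1,
\label{state}
\end{equation}
where $0<\eta\le1$. Every unit vector $c$ arises from some network, and I will
refer to $c$ itself as the network. Anything that is adjusted from run to run is
counted as part of a station, as is any local oscillator.

A station has a finite or countable set of settings $k$. Setting $k$ is a
positive operator valued measure $M_k$ on a compact metric space $A_k$ of
outcomes. (The real line is included by adding a point at infinity.) Unless
otherwise said, the stations are alike. Only three measures on $A_k$ matter,
\[
p_k=\langle0|M_k|0\rangle,\qquad q_k=\langle1|M_k|1\rangle,\qquad
r_k=\langle0|M_k|1\rangle .
\]
The first two are probability measures. The third is complex and has total mass
zero. Positivity of $M_k$ gives $r_k\ll p_k$ and $|dr_k/dp_k|^2p_k\le q_k$. Put
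\[
b_k=(1-\eta)p_k+\eta q_k .
\]
By Eqn.~(\ref{state}), the joint distribution of the outcomes is
\begin{equation}
P_c=\sum_j|c_j|^2\,b^{(j)}+\eta\sum_{i\ne j}c_i\bar c_j\,r^{(i)}\bar r^{(j)}.
\label{born}
\end{equation}
Each term is a product measure. A superscript names the station that carries the
factor shown, every other station carries $p$, and each factor belongs to the
setting chosen at its station.

Let $\Omega=\prod_kA_k$. A point $\omega\in\Omega$ lists the outcome $\omega_k$
that a station would give for each setting. The network $c$ is \emph{local} if
some probability measure on $\Omega^N$ has $P_c$ as its marginal for every choice
of settings. This is equivalent to the existence of a local hidden variable model
(Fine \cite{fine}, and for continuous outcomes, Barbosa et al \cite{barbosa}).
The local statistics form a weakly compact convex set. A network that is not
local therefore violates a linear Bell inequality involving finitely many
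settings.

One family of networks will serve for all violations. Let $G\ge3$ and
$\varphi_g=2\pi g/G$. In the network $c^{G,n}$ there are $G$ groups of $n$
stations, and each station in group $g$ has
\begin{equation}
c_j=e^{i\varphi_g}/\sqrt{Gn}. \label{net}
\end{equation}
In particular, $\sum_jc_j=0$.

\section{The response of the detector}

Let $\varphi$ be a hidden phase, uniform on the circle, and let $\av{\cdot}$
denote the average over $\varphi$. The response of setting $k$ to a wave of that
phase is described by the signed measure
\[
r_k^\varphi=\sqrt2\,\mathrm{Re}(e^{i\varphi}r_k).
\]

A \emph{wave model} of a station consists of probability measures $\mu_\varphi$
on $\Omega$ and real amplitudes $w_\varphi(\omega)$, both measurable in
$\varphi$. For almost every $\varphi$ and every $k$, it is required that

(a) the $k$th marginal of $\mu_\varphi$ be $p_k$; and

(b) the $k$th marginal of $w_\varphi\mu_\varphi$ be $r_k^\varphi$.

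\noindent The \emph{intensity} of the model is the total mass $I$ of the measure
$\av{w_\varphi^2\mu_\varphi}$, and is required to be finite. Let $t_k$ be the
$k$th marginal of that measure. I call the model \emph{admissible} if
\begin{equation}
\eta\,t_k\le b_k\qquad\text{for every }k. \label{adm}
\end{equation}
Thus the wave may not use up more of the probability of any outcome than the
lossy photon supplies. Nothing in this condition refers to the network or to
other stations.

\stmt{Theorem 1.}{Every network is local if and only if the station has an
admissible wave model. If it has none, then for every sufficiently large $G$, the
network $c^{G,n}$ is nonlocal for all sufficiently large $n$.}

I prove sufficiency here, and the remainder in the next section. By
Eqn.~(\ref{adm}), the measures $b_k-\eta t_k$ are positive, and all have mass
$1-\eta I$. They are therefore the marginals of a positive measure $\nu$ on
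$\Omega$, for instance their suitably normalized product. Write
$c_j=|c_j|e^{i\alpha_j}$, let $\omega^j\in\Omega$ be the list of station $j$, and
define on $\Omega^N$
\begin{equation}
Q=\sum_j|c_j|^2\,\nu^{(j)}
+\eta\av{\Big(\sum_j|c_j|\,w_{\varphi+\alpha_j}(\omega^j)\Big)^{2}
\bigotimes_j\mu_{\varphi+\alpha_j}}. \label{model}
\end{equation}
In the term $\nu^{(j)}$, every station other than $j$ carries the vacuum
distribution $\bigotimes_kp_k$.

The first part of $Q$ is a particle, which goes to one station chosen with the
Born probability $|c_j|^2$. The second is a wave, which has a real amplitude in
every path and is weighted by the square of their sum. Both parts are positive.

Now choose a setting at each station and take the marginal. The first part gives
$\sum_j|c_j|^2(b-\eta t)^{(j)}$. The diagonal terms of the square give
$\eta\sum_j|c_j|^2t^{(j)}$. Together these are the first sum in
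Eqn.~(\ref{born}). The cross terms give the second sum, which is real, because
\[
\av{r^{\varphi+\alpha_i}\otimes r^{\varphi+\alpha_j}}
=\mathrm{Re}\big(e^{i(\alpha_i-\alpha_j)}\,r\otimes\bar r\big).
\]
So the marginal is $P_c$, and $Q$ is the required probability measure.

The calculation did not need the stations to be alike. Stations of different
kinds, each having an admissible wave model, remain local in any combination.

\section{The necessity of the wave}

Why should a local theory have to resemble Eqn.~(\ref{model})? I first show that
the absence of a wave model is always certified by an inequality at one station.
I then establish a bound on collective fluctuations, and use it to turn that
inequality into a contradiction with locality.

The first step adapts the duality behind incompatibility witnesses (Carmeli et al
\cite{carmeli}, Pl\'avala et al \cite{plavala}). Collective variables are also a
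familiar device in Bell scenarios (see Navascu\'es and Wunderlich \cite{nw}, Tura
et al \cite{tura}, and Gallego and Daki\'c \cite{gd}).

Call a function on $\Omega$ \emph{additive} if it is a finite sum
$F(\omega)=\sum_kf_k(\omega_k)$ of bounded measurable functions. Write
$p(F)=\sum_k\int f_k\,dp_k$, and define $b(F)$, $r(F)$, $\bar r(F)$ and
$r^\varphi(F)$ likewise. These numbers depend only on $F$, since the $f_k$ are
determined up to constants whose sum is zero.

A \emph{test} is a triple $(H,S_\varphi,U_\varphi)$ of real additive functions
such that
\begin{equation}
H(\omega)x^2-2S_\varphi(\omega)x+U_\varphi(\omega)\ge0
\qquad\text{for all }x\in\R,\ \varphi,\ \omega. \label{test}
\end{equation}
Here $H$ does not depend on $\varphi$, while $S_\varphi$ and $U_\varphi$ are
finite linear combinations of additive functions, with coefficients continuous in
$\varphi$. Equivalently to Eqn.~(\ref{test}), $H\ge0$, $U_\varphi\ge0$ and
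$S_\varphi^2\le HU_\varphi$. To each test I attach the numbers
\[
s=\av{r^\varphi(S_\varphi)},\qquad u=\av{p(U_\varphi)}\ge0 .
\]

\stmt{Lemma 1.}{Let $\mathcal H$ be either the space of real continuous additive
functions or the space of constants, and let $\tau$ be a linear functional on
$\mathcal H$. Suppose that $2s-u\le\tau(H)$ for every test with $H\in\mathcal H$.
Then there are a wave model and a measure
$\Gamma\ge\av{w_\varphi^2\mu_\varphi}$ on $\Omega$ such that
$\int H\,d\Gamma=\tau(H)$ for all $H\in\mathcal H$.}

To prove this, consider the continuous functions of $(\varphi,\omega)$ whose
values are real symmetric $2\times2$ matrices, ordered by pointwise positive
semidefiniteness. Consider also the subspace with entries of the form allowed in
a test and with $H\in\mathcal H$, and on it the functional
\[
\begin{pmatrix}U_\varphi&-S_\varphi\\-S_\varphi&H\end{pmatrix}
\longmapsto u-2s+\tau(H).
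\]
This functional is positive by hypothesis, and the subspace contains the identity
matrix, which is an order unit. By the extension theorem of M.~Riesz, it extends
to a positive functional on the whole space. The extension is represented by a
positive semidefinite matrix of finite measures, with entries $\Gamma_{00}$,
$\Gamma_{01}$ and $\Gamma_{11}$.

Positivity gives $\Gamma_{01}=w\,\Gamma_{00}$ for some function $w$, and
$w^2\Gamma_{00}\le\Gamma_{11}$. Varying $U_\varphi$ and $S_\varphi$ shows that
the $(\varphi,\omega_k)$ marginals of $\Gamma_{00}$ and $\Gamma_{01}$ are
$p_k\,d\varphi/2\pi$ and $r_k^\varphi\,d\varphi/2\pi$. Conditioning $\Gamma_{00}$
on $\varphi$ thus gives a wave model. The $\Omega$ marginal of $\Gamma_{11}$ is
the required $\Gamma$, and the lemma is proved.

The next lemma is the central step. The matrix $C$ in it will depend on the
hidden variables, and only certain values of its quadratic form will be under
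control.

\stmt{Lemma 2.}{Let $m_n$ be random vectors in $\R^d$, and $C_n$ random symmetric
matrices with $0\le C_n\le R$ for a constant $R>0$. Let $L:\R^d\to\R^2$ be
linear, let $\gamma>0$, and suppose that for every $z\in\R^d$,
\[
\E\exp\big(iz\cdot m_n+\tfrac12z\cdot C_nz\big)\longrightarrow1-\gamma|Lz|^2 .
\]
Then $(m_n,C_n)$ is tight. Let $(m,C)$ be a limit in law of a subsequence, and
let $\mathcal Z\subset\R^d$ be a bounded nonrandom set whose image under $L$
contains the unit circle. If almost surely $z\cdot Cz\le v$ for all
$z\in\mathcal Z$, then $2\gamma\le v$.}

For tightness, observe that
\[
\limsup_n|\E e^{iz\cdot m_n}-1|\le\gamma|Lz|^2+e^{R|z|^2/2}-1 .
\]
The right side tends to zero with $z$, so the truncation inequality for
characteristic functions applies. In the limit,
\begin{equation}
\E\exp\big(iz\cdot m+\tfrac12z\cdot Cz\big)=1-\gamma|Lz|^2. \label{lim}
\end{equation}

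Multiplied by $e^{-R|z|^2/2}$, the left side becomes the characteristic function
of $m+(R-C)^{1/2}Z$, where $Z$ is an independent standard normal vector. The
density of this sum is therefore a polynomial times a Gaussian. By Jensen's
inequality, $m$ has all exponential moments, and Eqn.~(\ref{lim}) continues
analytically to complex $z$.

Choose a linear map $J:\R^2\to\R^d$ with $LJ=1$. Setting $z=J\xi-ia$, where
$\xi\in\R^2$ and $a\in\ker L$, gives
\begin{equation}
\E\Big[e^{a\cdot m-\frac12a\cdot Ca}\;
e^{iJ\xi\cdot(m-Ca)+\frac12J\xi\cdot CJ\xi}\Big]=1-\gamma|\xi|^2. \label{tilt}
\end{equation}
The right side does not depend on $a$. I therefore average over $a$, taking it
normal on $\ker L$ with mean zero and covariance $\sigma^2$. The case $\xi=0$
shows that the first exponential is a probability density for $(a,m,C)$. The
second is bounded, so Fubini's theorem applies.

Let $\E'$ be the expectation weighted by that density. Under $\E'$, and given
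$(m,C)$, the vector $a$ is again normal on $\ker L$. Its inverse covariance is
the restriction to $\ker L$ of the quadratic form $\sigma^{-2}+C$. Call its
covariance $\Sigma$. Integrating out $a$ turns Eqn.~(\ref{tilt}) into
\[
\E'\exp\big(i\xi\cdot m'+\tfrac12\Phi(\xi)\big)=1-\gamma|\xi|^2,
\]
where $m'$ is a real random vector and
\begin{align*}
\Phi(\xi)&=J\xi\cdot(C-C\Sigma C)J\xi\\
&=\min_{a\in\ker L}\big[(J\xi+a)\cdot C(J\xi+a)+\sigma^{-2}|a|^2\big].
\end{align*}

For a unit vector $\xi$, take $z\in\mathcal Z$ with $Lz=\xi$, and put $a=z-J\xi$.
This gives $\Phi(\xi)\le v+O(\sigma^{-2})$, with a nonrandom error uniform in
$\xi$. Given $v'>v$, we may thus choose $\sigma$ so that $\Phi(\xi)\le v'|\xi|^2$
for all $\xi$. Then $(1-\gamma|\xi|^2)e^{-v'|\xi|^2/2}$ is a mixture of Gaussian
characteristic functions. It is integrable, so by Fourier inversion its integral
is nonnegative:
\[
0\le\int_{\R^2}(1-\gamma|\xi|^2)e^{-v'|\xi|^2/2}\,d\xi
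=\frac{2\pi}{v'}\Big(1-\frac{2\gamma}{v'}\Big).
\]
Letting $v'\downarrow v$ proves the lemma.

\medskip
I now complete the proof of Theorem 1. Suppose there is no admissible wave model.
By Lemma 1, with $\tau=b/\eta$ on the continuous additive functions, some test
has $\eta(2s-u)>b(H)$. After adding a small constant to $H$ and rescaling the
test, we may assume $\inf H>0$ and $p(H)=1$.

Next, centre the test. With $x_\varphi=p(S_\varphi)$, make the replacements
\begin{equation}
S_\varphi\to S_\varphi-x_\varphi H,\qquad
U_\varphi\to U_\varphi-2x_\varphi S_\varphi+x_\varphi^2H. \label{centre}
\end{equation}
This merely shifts $x$ in Eqn.~(\ref{test}), and makes $p(S_\varphi)=0$. It
lowers $2s-u$ by
\[
\av{2x_\varphi r^\varphi(H)-x_\varphi^2}\le\av{r^\varphi(H)^2}=|r(H)|^2 .
\]
The centred test therefore satisfies
\begin{equation}
\eta(2s-u)>\kappa,\qquad\text{where }\kappa=b(H)-\eta|r(H)|^2. \label{kappa}
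\end{equation}

In a local model, the mean of a product of additive functions, one for each
station, is fixed by the observable statistics. For complex additive $F_j$ with
$p(F_j)=1$, Eqn.~(\ref{born}) gives
\begin{equation}
\begin{split}
\E\prod_jF_j(\omega^j)={}&\sum_j|c_j|^2\big[b(F_j)-\eta\,r(F_j)\bar r(F_j)\big]\\
&+\eta\Big(\sum_jc_j\,r(F_j)\Big)\Big(\sum_j\bar c_j\,\bar r(F_j)\Big).
\end{split}\label{prod}
\end{equation}
For the network $c^{G,n}$, it follows that $\E\prod_jH(\omega^j)=\kappa$. If
$\kappa\le0$, this already contradicts $H>0$. Otherwise Eqn.~(\ref{kappa}) gives
$2s>u+\kappa/\eta\ge2\sqrt{u\kappa/\eta}$, and we have a test with
\begin{equation}
\inf H>0,\quad p(H)=1,\quad p(S_\varphi)=0,\quad\kappa>0,\quad\eta s^2>\kappa u.
\label{bad}
\end{equation}

Write $S_l$ and $U_l$ for the functions at $\varphi=\varphi_l$, with $l$ taken
modulo $G$, and put
\[
\beta_G=\frac1G\sum_le^{i\varphi_l}r(S_l),\qquad u_G=\frac1G\sum_lp(U_l).
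\]
As $G\to\infty$, we have $\sqrt2\,\mathrm{Re}\,\beta_G\to s$ and $u_G\to u$. For
all large $G$, therefore,
\begin{equation}
2\eta\,|\beta_G|^2\cos^2(\pi/G)>\kappa\,u_G. \label{G}
\end{equation}
Fix such a $G$, and suppose that $c^{G,n}$ is local for infinitely many $n$.

Let $T_l=U_l-p(U_l)H$ and $F=(S_1,\dots,S_G,T_1,\dots,T_G)$, so that $p(F)=0$.
For $z=(z_1,\dots,z_G)$, with each $z_g\in\R^{2G}$, define
\[
Lz=G^{-1/2}\sum_ge^{i\varphi_g}\,z_g\cdot r(F)\ \in\ \mathbb C=\R^2 .
\]
If $g(j)$ is the group of station $j$, Eqn.~(\ref{prod}) gives
\begin{equation}
\E\prod_j\Big(H(\omega^j)+\frac{i}{\sqrt n}\,z_{g(j)}\cdot F(\omega^j)\Big)
\longrightarrow\kappa-\eta|Lz|^2. \label{gen}
\end{equation}
From here on, I use no property of the local models other than
Eqn.~(\ref{gen}).

Reweight each model by the positive factor $\prod_jH(\omega^j)$, and normalize.
This plays the part of a local filter (compare Popescu \cite{popescu}). By
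Eqn.~(\ref{gen}) at $z=0$, the normalizing constant tends to $\kappa$. The
vectors $y_j=F(\omega^j)/H(\omega^j)$ are uniformly bounded. Let $m_n$ be the
vector, and $C_n$ the block diagonal matrix, whose blocks are
\[
m_{n,g}=\frac1{\sqrt n}\sum_{g(j)=g}y_j,\qquad
C_{n,g}=\frac1n\sum_{g(j)=g}y_jy_j^{T}.
\]
Expanding the logarithm gives, uniformly over the hidden variables,
\[
\prod_j\Big(1+\frac{i}{\sqrt n}z_{g(j)}\cdot y_j\Big)
=\exp\big(iz\cdot m_n+\tfrac12z\cdot C_nz\big)+O(n^{-1/2}).
\]
Lemma 2 therefore applies to the reweighted models, with $\gamma=\eta/\kappa$.

Since $S_l^2/H^2\le U_l/H=p(U_l)+T_l/H$, the diagonal entries of $C_n$ obey
\[
(C_{n,g})_{ll}\le p(U_l)+n^{-1/2}(m_{n,g})_{G+l},\qquad 1\le l\le G .
\]
As $m_n$ is tight, the limit satisfies $(C_g)_{ll}\le p(U_l)$ almost surely. Let
$z^{(l)}$ be the vector whose block $g$ has the entry $G^{-1/2}$ in the position
of $S_{g+l}$, and zero elsewhere. Then
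\[
Lz^{(l)}=e^{-i\varphi_l}\beta_G,\qquad z^{(l)}\cdot Cz^{(l)}\le u_G .
\]

The points $Lz^{(l)}$ are the vertices of a regular polygon of inradius
$|\beta_G|\cos(\pi/G)$. Take for $\mathcal Z$ the convex hull of the $z^{(l)}$,
divided by this inradius. Since $z\cdot Cz$ is convex, Lemma 2 yields
\[
\frac{2\eta}{\kappa}\le\frac{u_G}{|\beta_G|^2\cos^2(\pi/G)} .
\]
This contradicts Eqn.~(\ref{G}), and Theorem 1 is proved.

\section{Wave and particle}

Theorem 1 detects any departure from locality, however small. When does the
departure remain of finite size as the photon is divided more finely?

In this section the settings are finite in number. Let $\mathrm{dist}(c)$ be the
total variation distance between $P_c$ and the prediction of a local model,
maximized over settings and then minimized over local models.

The sensitivity of a station to the particle is the greatest probability with
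which a photon produces an outcome that the vacuum never produces,
\[
D=\max_k\ \max\{q_k(B):p_k(B)=0\}.
\]
For its sensitivity to the wave, regard $X_k^\varphi=dr_k^\varphi/dp_k$ as a
random variable under $p_k$. It has mean zero and variance at most $2$. Define
\begin{equation}
V=\av{V_\varphi},\qquad
V_\varphi=\int_{-\infty}^{\infty}\Big(\max_k\E|X_k^\varphi-x|-|x|\Big)\,dx.
\label{V}
\end{equation}

\stmt{Theorem 2.}{If
\begin{equation}
\eta\,(D+V)\le1, \label{dual}
\end{equation}
then $\mathrm{dist}(c)\to0$ as $\max_j|c_j|\to0$. If $\eta(D+V)>1$, then for every
sufficiently large $G$, $\liminf_{n\to\infty}\mathrm{dist}(c^{G,n})>0$.}

Eqn.~(\ref{dual}) recalls the duality relation of Englert \cite{englert}, but the
quantities and their meaning differ. That relation is obeyed by quantum
mechanics. This one is demanded by local realism, and quantum detectors can
violate it.

I show first that \emph{$V$ is the least intensity of a wave model}. Any variable
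$W$ of mean zero satisfies
\begin{equation}
\int\big(\E|W-x|-|x|\big)\,dx=\E W^2, \label{pot}
\end{equation}
since the integrand is $2\E(W-x)_+$ for $x>0$ and $2\E(x-W)_+$ for $x<0$. In
particular, $V$ is finite. In a wave model, the conditional mean of $w_\varphi$
given $\omega_k$ is $X_k^\varphi$. Jensen's inequality then gives
$\E|w_\varphi-x|\ge\E|X_k^\varphi-x|$ for every $k$, and hence $I\ge V$.

Conversely, fix $\varphi$. The function $\max_k\E|X_k^\varphi-x|$ is convex, is
at least $|x|$, and approaches $|x|$ at both infinities. It therefore equals
$\E|W-x|$ for a variable $W$ of mean zero, whose law is half its second
derivative. This is the supremum of the $X_k^\varphi$ in the convex order (see
Kertz and R\"osler \cite{kr}). By Eqn.~(\ref{pot}), $\E W^2=V_\varphi$.

A theorem of Strassen \cite{strassen} states that integrable variables of equal
mean, with $\E|X-x|\le\E|W-x|$ for all $x$, can be coupled so that $\E[W|X]=X$.
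We may thus couple each $\omega_k$, of law $p_k$, to $W$ so that
$\E[W|\omega_k]=X_k^\varphi$. Join these couplings by taking the $\omega_k$
independent given $W$. For a test with constant $H$, putting $x=W$ in
Eqn.~(\ref{test}) and taking the mean gives
\[
2r^\varphi(S_\varphi)-p(U_\varphi)\le HV_\varphi .
\]
Averaging over $\varphi$ and applying Lemma 1, with $\tau(H)=VH$, we obtain a
wave model of intensity at most $V$, and so exactly $V$.

\medskip
Suppose now that Eqn.~(\ref{dual}) holds, and take that wave model. Let $q_k^\perp$
be the part of $q_k$ singular to $p_k$, and let $D_k\le D$ be its mass. The
measures
\[
\nu_k=\eta\,q_k^\perp+(1-\eta V-\eta D_k)\,p_k
\]
are positive and have the common mass $1-\eta V$. Use in Eqn.~(\ref{model}) a
measure $\nu$ with these marginals. The resulting $Q$ is a probability measure.
By the calculation of Sect.~3, its prediction differs from $P_c$ by
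\[
\sum_j|c_j|^2\,(b-\eta t-\nu)^{(j)} .
\]

Each $b_k-\eta t_k-\nu_k$ has mass zero, and has a density $f_k$ with respect to
$p_k$. The norm of the difference is thus $\E|\sum_j|c_j|^2f_{k_j}|$, where $k_j$
is the setting at station $j$ and the summands are independent. Given
$\epsilon>0$, split each $f_k$ into a part of mean zero, bounded by some
$R_\epsilon$, and a part of $L^1$ norm at most $\epsilon$. The norm is then at
most
\[
R_\epsilon\Big(\sum_j|c_j|^4\Big)^{1/2}+\epsilon
\le R_\epsilon\max_j|c_j|+\epsilon,
\]
for every choice of settings. This proves the first assertion.

\medskip
Suppose instead that $\eta(D+V)>1$. Since $\eta D\le1$, we can choose $0<V'<V$
with $\eta(D+V')>1$. No wave model has intensity at most $V'$. By Lemma 1, some
test with constant $H$ has $2s-u>V'H$. After increasing $H$ slightly and
rescaling, we may take $H=1$. Centring as in Eqn.~(\ref{centre}) does not lower
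$2s-u$, because $r(1)=0$. It follows that $s^2>V'u$.

Choose a setting $k_0$ and a set $B$ that attain $D$, and let $\chi$ be the
indicator of $\omega_{k_0}\in B$. For $0<\epsilon<1$, make the replacements
\[
H\to1-(1-\epsilon)\chi,\qquad
U_\varphi\to U_\varphi+\epsilon^{-1}\Big(\sup_{\varphi,\omega}S_\varphi^2\Big)\chi .
\]
The result is again a test. Since $p(\chi)=r(\chi)=0$, it has the same $s$ and
$u$, while now $\kappa=1-(1-\epsilon)\eta D>0$. For small $\epsilon$ we have
$\kappa<\eta V'$, so that Eqn.~(\ref{bad}) holds. Fix any $G$ satisfying
Eqn.~(\ref{G}).

It remains to show that approximate local models would also satisfy
Eqn.~(\ref{gen}). Choose probabilities $\lambda_k>0$ for the settings, with
$\lambda_{k_0}\ge\frac12$, and write $z_g\cdot F=\sum_kf_{g,k}(\omega_k)$. Each
factor in Eqn.~(\ref{gen}) is the average, with weights $\lambda_k$, of
\[
1-\frac{1-\epsilon}{\lambda_k}\,\mathbf 1\{k=k_0,\ \omega_k\in B\}
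+\frac{i\,f_{g,k}(\omega_k)}{\lambda_k\sqrt n}.
\]
This expression depends only on one setting and its outcome. Its real part lies
in $[-1,1]$, so its squared modulus is at most $1+O(1/n)$. A product of $Gn$ such
expressions is therefore bounded independently of $n$.

The left side of Eqn.~(\ref{gen}) is thus the mean of a uniformly bounded
function of random settings and observed outcomes. If $\mathrm{dist}(c^{G,n})$
tended to zero along a subsequence, the approximating models would satisfy
Eqn.~(\ref{gen}). Sect.~4 showed this to be impossible, and Theorem 2 is proved.

\section{Counters and homodyne detectors}

A photon counter of efficiency $e_c$, without dark counts, has $r=0$ and $D=e_c$.
For counters alone, $w=0$ is admissible at every $\eta$, and only the particle
part of Eqn.~(\ref{model}) is needed. This covers the Mach-Zehnder experiment,
for which $|c_1|^2=\cos^2(\Delta/2)$ and $|c_2|^2=\sin^2(\Delta/2)$, where
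$\Delta$ is the phase difference between the arms.

Now let each station choose between that counter and a homodyne detector of
efficiency $e_h>0$, set to one of the phases $0\le\theta_1<\dots<\theta_K<\pi$.
Let $\delta_k=\theta_{k+1}-\theta_k$ be the gaps between the phases, with
$\theta_{K+1}=\theta_1+\pi$.

\stmt{Corollary 1.}{For these stations, every network is local if and only if
\begin{equation}
\eta\Big[e_c+e_h\Big(1+\frac1\pi\sum_{k=1}^K\sin\delta_k\Big)\Big]\le1.
\label{thr}
\end{equation}
Above this threshold, the violation persists in the sense of Theorem 2.}

For a homodyne setting, $p_k$ is the standard normal distribution of the outcome
$x$, and
\[
r_k=\sqrt{e_h}\,e^{-i\theta_k}x\,p_k,\qquad
b_k=\big[1+\eta e_h(x^2-1)\big]p_k .
\]
Thus $X_k^\varphi=\sqrt{2e_h}\cos(\varphi-\theta_k)\,x$ is normal. The maximum in
Eqn.~(\ref{V}) is attained by the setting of greatest variance, so that
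$V_\varphi=2e_h\max_k\cos^2(\varphi-\theta_k)$. Over a gap of length $\delta$, the
maximum of the squared cosines integrates to $(\delta+\sin\delta)/2$. Hence
\[
V=e_h\Big(1+\frac1\pi\sum_k\sin\delta_k\Big),
\]
and Theorem 2 gives the violation when Eqn.~(\ref{thr}) fails.

For the converse, take independent standard normal variables $Z,Z_1,\dots,Z_K$.
Let the counter never click under $\mu_\varphi$, and put
\[
w_\varphi=\sqrt{V_\varphi}\,Z,\qquad
\omega_k=\rho_kZ+\sqrt{1-\rho_k^2}\,Z_k,\qquad
\rho_k=\sqrt{\frac{2e_h}{V_\varphi}}\cos(\varphi-\theta_k).
\]
Some $\rho_k$ is $\pm1$, so $w_\varphi$ is a function of $\omega$. Given
$\omega_k=x$, its mean is $X_k^\varphi$ and its mean square is
$V_\varphi+2e_h\cos^2(\varphi-\theta_k)(x^2-1)$. This is therefore a wave model,
with
\[
t_k=\big[V+e_h(x^2-1)\big]p_k .
\]
For the homodyne settings, Eqn.~(\ref{adm}) reads $\eta V\le1$. For the counter
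it reads $\eta V\le1-\eta e_c$. Both follow from Eqn.~(\ref{thr}), and the
corollary is proved.

With two orthogonal quadratures, ideal detection and no counter, the threshold is
\[
\eta=\frac{\pi}{\pi+2}\approx0.611 .
\]
Above it, one photon, beam splitters and two homodyne settings per station
suffice for a Bell violation. He et al \cite{he} found no violation with their
homodyne test of a four-mode state of this kind (a W state), and left open
whether other inequalities would do better. The corollary shows that they do,
given enough modes. For $\frac12<\eta\le\pi/(\pi+2)$, on the other hand, every
network is local even though the Wigner function is negative.

\medskip
One might suspect that the criterion is only joint measurability in disguise. On
the span of $|0\rangle$ and $|1\rangle$, a detector preceded by the loss is
described by
\[
M_k^\eta=\begin{pmatrix}p_k&\sqrt\eta\,r_k\\\sqrt\eta\,\bar r_k&b_k\end{pmatrix}.
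\]
These measurements are \emph{jointly measurable} if they are the marginals of one
positive matrix valued measure on $\Omega$. Every network is then local. The
converse holds in an important special case.

\stmt{Corollary 2.}{If all the $r_k$ are real, every network is local if and only
if the $M_k^\eta$ are jointly measurable.}

Indeed, if every network is local, Theorem 1 supplies an admissible wave model.
Take $\nu$ as in Sect.~3, and let $a_\varphi$ be the column vector with entries
$\sqrt2\cos\varphi$ and $\sqrt\eta\,w_\varphi$. Since
$r_k^\varphi=\sqrt2\cos\varphi\;r_k$, the positive measure
\[
\av{a_\varphi a_\varphi^{T}\,\mu_\varphi}+\mathrm{diag}(0,\nu)
\]
has the marginals $M_k^\eta$, as required.

In general the converse fails. A joint measurement of the two ideal quadratures
$\theta=0$ and $\theta=\pi/2$ would have a first row $(\mu,\sqrt\eta\,w\mu)$ with
$w$ complex, and positivity would give $\eta\int|w|^2d\mu\le1$. The conditional
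mean of $\mathrm{Re}\,w$ given the first outcome is standard normal, as is that
of $\mathrm{Im}\,w$ given the second. Hence $\int|w|^2d\mu\ge2$, and
$\eta\le\frac12$. The model of Sect.~3 continues to $\pi/(\pi+2)$.

\section{Conclusion}

A particle in one path, together with a real wave in every path, explains much
more than the Mach-Zehnder interferometer. It explains every network for every
station that satisfies Eqn.~(\ref{adm}), and no local theory does so for any
other station. That limit applies also to an apparatus that remembers earlier
photons, as in the rebalancing proposed by Shanahan. With freshly chosen
settings, its state before each run is one more local hidden variable (see
Barrett et al \cite{barrett}).

There are two earlier classifications with which this one may be compared.
Blasiak and Markiewicz \cite{bm} fix the detectors to be counters, and determine
which states of definite particle number are local in passive optics. Here the
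state is one photon and the detectors are arbitrary.

Pl\'avala, G\"uhne and Quintino \cite{plavala} show that every finite incompatible
set of qubit measurements is nonlocal on some multipartite state. They ask
whether the state can be taken from a familiar family. Corollary 2, at $\eta=1$,
answers this for measurements that are real in a common basis: a W state with the
local phases of Eqn.~(\ref{net}) suffices.

Studies of lossy W states have proceeded largely through particular inequalities
and numerical bounds (see Barnea et al \cite{barnea}). Divi\'anszky et al
\cite{div} place between $2N/5$ and $N/2$, for large $N$, the number of qubits
that must be lost before an $N$-qubit W state becomes local for two settings.
Theorem 2 closes this gap to leading order. Keeping a fraction $\eta$ of the
qubits leaves the state (\ref{state}), and the pair $\sigma_z,\sigma_x$ has
$D=V=1$. Any fixed fraction above one half is therefore nonlocal for large $N$.
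(The phases in Eqn.~(\ref{net}) are absorbed in the local axes, and rounding the
number kept to a multiple of $G$ changes the statistics by only $O(1/N)$.) The
number is thus $N/2-o(N)$.

I have not bounded the number of stations needed for a violation, and the
theorems do not decide locality for a prescribed small network. Nor does
Eqn.~(\ref{model}) describe propagation through each beam splitter, as the models
of Blasiak do for counters. It is local in the sense of Bell, with the fixed
network lying in the common past of the stations. Any more detailed local account
that is to hold in every network must, however, satisfy Eqn.~(\ref{adm}).

\begin{thebibliography}{99}

\bibitem{solvay} G. Bacciagaluppi, A. Valentini, \textit{Quantum Theory at the
Crossroads} (Cambridge University Press, 2009).

\bibitem{shanahan} D. Shanahan, Reality and the probability wave,
arXiv:1901.10344 (2019).

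\bibitem{blasiak} P. Blasiak, Is single-particle interference spooky?,
arXiv:1701.02552 (2017).

\bibitem{bm} P. Blasiak, M. Markiewicz, Identical particles as a genuine
non-local resource, arXiv:2404.17339 (2024).

\bibitem{twc} S. M. Tan, D. F. Walls, M. J. Collett, Nonlocality of a single
photon, Phys. Rev. Lett. \textbf{66}, 252 (1991).

\bibitem{das} T. Das, M. Karczewski, A. Mandarino, M. Markiewicz, B. Woloncewicz,
M. \.Zukowski, No-go for device independent protocols with Tan-Walls-Collett
`nonlocality of a single photon', arXiv:2102.03254 (2021).

\bibitem{hardy} L. Hardy, Nonlocality of a single photon revisited, Phys. Rev.
Lett. \textbf{73}, 2279 (1994).

\bibitem{bell} J. S. Bell, EPR correlations and EPW distributions, Ann. N.Y.
Acad. Sci. \textbf{480}, 263 (1986).

\bibitem{fine} A. Fine, Hidden variables, joint probability, and the Bell
inequalities, Phys. Rev. Lett. \textbf{48}, 291 (1982).

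\bibitem{barbosa} R. S. Barbosa, T. Douce, P.-E. Emeriau, E. Kashefi,
S. Mansfield, Continuous-variable nonlocality and contextuality,
arXiv:1905.08267 (2019).

\bibitem{carmeli} C. Carmeli, T. Heinosaari, A. Toigo, Quantum incompatibility
witnesses, Phys. Rev. Lett. \textbf{122}, 130402 (2019).

\bibitem{plavala} M. Pl\'avala, O. G\"uhne, M. T. Quintino, All incompatible
measurements on qubits lead to multiparticle Bell nonlocality, arXiv:2403.10564
(2024).

\bibitem{nw} M. Navascu\'es, H. Wunderlich, A glance beyond the quantum model,
arXiv:0907.0372 (2009).

\bibitem{tura} J. Tura, R. Augusiak, A. B. Sainz, B. L\"ucke, C. Klempt,
M. Lewenstein, A. Ac\'in, Nonlocality in many-body quantum systems detected with
two-body correlators, arXiv:1505.06740 (2015).

\bibitem{gd} M. Gallego, B. Daki\'c, Macroscopically nonlocal quantum
correlations, arXiv:2104.03988 (2021).

\bibitem{popescu} S. Popescu, Bell's inequalities and density matrices: revealing
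``hidden'' nonlocality, Phys. Rev. Lett. \textbf{74}, 2619 (1995).

\bibitem{englert} B.-G. Englert, Fringe visibility and which-way information: an
inequality, Phys. Rev. Lett. \textbf{77}, 2154 (1996).

\bibitem{kr} R. P. Kertz, U. R\"osler, Complete lattices of probability measures
with applications to martingale theory, IMS Lecture Notes Monogr. Ser.
\textbf{35}, 153 (2000).

\bibitem{strassen} V. Strassen, The existence of probability measures with given
marginals, Ann. Math. Statist. \textbf{36}, 423 (1965).

\bibitem{he} Q. Y. He, E. G. Cavalcanti, M. D. Reid, P. D. Drummond, Bell
inequalities for continuous-variable measurements, arXiv:1005.2208 (2010).

\bibitem{barrett} J. Barrett, D. Collins, L. Hardy, A. Kent, S. Popescu, Quantum
nonlocality, Bell inequalities, and the memory loophole, Phys. Rev. A
\textbf{66}, 042111 (2002).

\bibitem{barnea} T. J. Barnea, G. P\"utz, J. B. Brask, N. Brunner, N. Gisin,
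Y.-C. Liang, Nonlocality of W and Dicke states subject to losses,
arXiv:1412.5953 (2014).

\bibitem{div} P. Divi\'anszky, R. Trencs\'enyi, E. Bene, T. V\'ertesi, Bounding
the persistency of the nonlocality of W states, arXiv:1605.05846 (2016).

\end{thebibliography}
\end{document}
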